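# On the Local Rigidity of Discontinuous Groups for Nilpotent Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected nilpotent Lie group, $H$ a connected closed subgroup and $\Gamma\subset G$ a non-trivial discontinuous group for $G/H$. Baklouti conjectured that $\Gamma$ is never locally rigid. We prove this for compact quotients $\Gamma\backslash G/H$ and show that it is false in general. In the counterexample $H$ is abelian and $\Gamma$ is 3-step nilpotent of rank 22. No smaller step is possible. Modulo its commutator group, the Zariski closure of $\Gamma$ has affine subspaces as orbits, and under every small non-trivial deformation some of these orbits collapse.

**Contents.** 1. Introduction. 2. Prerequisites on Unipotent Groups and Deformations. 3. Compact Quotients. 4. A Characteristically Nilpotent Lie Algebra. 5. A Polynomial Map without Zeros. 6. The Homogeneous Space. 7. A Locally Rigid Group. Appendix A. Two Lemmas on $\mathfrak{sl}_3$.

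## 1. Introduction

A Clifford–Klein form of a nilpotent homogeneous space is a manifold $\Gamma\backslash G/H$. Here $G$ is a simply connected nilpotent Lie group, $H$ is a connected closed subgroup, and $\Gamma\subset G$ is a *discontinuous group*, meaning that it acts freely and properly discontinuously on $G/H$. One calls $\Gamma$ *locally rigid* if every small deformation of $\Gamma$ which is again a discontinuous group is a conjugate of it.

Deformations of discontinuous groups for non-compact $H$ were introduced by Kobayashi [8]. Kobayashi and Nasrin [9] determined them for a family of nilpotent affine actions, where properness can be lost under small deformations. In 2011 Baklouti [1, Conjecture 3.1] conjectured that *a non-trivial discontinuous group for a nilpotent homogeneous space is never locally rigid*.

Baklouti and Kédim [2, Theorem 3.5] proved this unless the Zariski closure $L$ of $\Gamma$ is *characteristically nilpotent*, that is, unless all derivations of its Lie algebra are nilpotent. Such algebras were first found by Dixmier and Lister [5], and they are at least 3-step nilpotent. Tanimura [13] refined the result of [2] by splitting local rigidity into a vertical and a horizontal part. The characteristically nilpotent case remained open.

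In this article we disprove the conjecture. Our description of the orbits resembles that in Globke's study [6] of flat pseudo-Riemannian homogeneous spaces. He replaces $\Gamma$ by its Zariski closure, shows that the orbits are affine subspaces spanned by vectors depending polynomially on the point, and exhibits the space as a trivial bundle over a homogeneous space of a unipotent group. In his setting a transitive centralizer keeps the spanning vectors independent. We use a similar description without such a centralizer. Properness then says that a system of polynomial equations has no solution, and we arrange that every non-trivial perturbation of the system has one.

In Section 3 we show that $\Gamma$ always has non-trivial deformations if properness is ignored. The conjecture for compact quotients follows (Theorem 3.2).

Section 4 constructs a characteristically nilpotent Lie algebra $\mathfrak l$ of dimension 22, and Section 5 the system of equations. These are combined in Section 6 to a homogeneous space $G/H$, with a properness criterion in Proposition 6.1.

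The main result is Theorem 7.1: every lattice in $L=\exp\mathfrak l$ is a locally rigid discontinuous group for $G/H$. Two computations in $\mathfrak{sl}_3$ are deferred to Appendix A.

## 2. Prerequisites on Unipotent Groups and Deformations

The facts in this section can be found in Raghunathan [12, Chapter II] and Borel [3, Chapter I]. Lie algebras are real and of finite dimension.

### 2.1. Unipotent Groups

A simply connected nilpotent Lie group $G$ is a unipotent real algebraic group. Its connected subgroups are algebraic, and it has no non-trivial compact subgroup. It contains a lattice if its Lie algebra has rational structure constants.

A discrete subgroup $\Gamma$ is a cocompact lattice in its Zariski closure $L$, and $\operatorname{rank}\Gamma=\dim L$. Every homomorphism $\Gamma\to G$ extends uniquely to $L$. As $\log\Gamma$ contains a basis of $\mathfrak l$, this gives a homeomorphism $\operatorname{Hom}(\Gamma,G)\cong\operatorname{Hom}(\mathfrak l,\mathfrak g)$. We use the same letter for corresponding homomorphisms.

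Orbits of unipotent groups on affine varieties are closed [3, Proposition 4.10]. So if $H_1,H_2$ are connected subgroups with $\mathfrak h_1\cap\mathfrak h_2=0$, then multiplication $H_1\times H_2\to G$ is a closed embedding. It is a diffeomorphism if $\mathfrak h_1\oplus\mathfrak h_2=\mathfrak g$.

By Engel's theorem, a semidirect product of nilpotent Lie algebras is nilpotent if the action is by nilpotent derivations.

### 2.2. Deformations

Let $\mathcal R(\Gamma,G,H)\subset\operatorname{Hom}(\Gamma,G)$ be the set of injective homomorphisms whose image is a discontinuous group for $G/H$. A point of this set is *locally rigid* if its orbit under conjugation by $G$ is open in $\mathcal R(\Gamma,G,H)$. It is *stable* if $\mathcal R(\Gamma,G,H)$ is a neighborhood of it in $\operatorname{Hom}(\Gamma,G)$.

**Lemma 2.1.** *A homomorphism $\varphi$ belongs to $\mathcal R(\Gamma,G,H)$ if and only if it is injective on $\mathfrak l$ and $\varphi(L)$ acts properly on $G/H$.*

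*Proof.* By comparing ranks, $\varphi$ is injective on $\mathfrak l$ if and only if it embeds $\Gamma$ as a discrete subgroup. In that case $\varphi(\Gamma)$ is cocompact in $\varphi(L)$, so one of them acts properly if and only if the other does. A proper action of a torsion-free discrete group is free. ∎

## 3. Compact Quotients

The following argument adapts the classical construction of outer derivations of nilpotent Lie algebras, see Jacobson [7] and Dixmier [4].

**Proposition 3.1.** *If $\Gamma$ is non-trivial, then a stable point $\varphi\in\mathcal R(\Gamma,G,H)$ is not locally rigid.*

*Proof.* Write $\mathfrak l=\mathbb RY\oplus\mathfrak l_0$ with an ideal $\mathfrak l_0$. The centralizer $\mathfrak u$ of $\varphi(\mathfrak l_0)$ in $\mathfrak g$ is a non-zero ideal in the nilpotent Lie algebra $\mathfrak u'=\mathfrak u+\mathbb R\varphi(Y)$. So there exists $Z\in\mathfrak u\setminus[\mathfrak u',\mathfrak u]$. Define homomorphisms $\varphi_r$ by
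$$\varphi_r(Y)=\varphi(Y)+rZ,\qquad \varphi_r|_{\mathfrak l_0}=\varphi|_{\mathfrak l_0}.$$
By stability, $\varphi_r\in\mathcal R(\Gamma,G,H)$ for small $r$.

Suppose $\varphi_r=\operatorname{Ad}(g)\circ\varphi$. Then $g$ centralizes $\varphi(\mathfrak l_0)$, so $g\in\exp\mathfrak u$. Hence $rZ=\operatorname{Ad}(g)\varphi(Y)-\varphi(Y)$ lies in $[\mathfrak u',\mathfrak u]$, and $r=0$. ∎

**Theorem 3.2.** *Let $\Gamma$ be a non-trivial discontinuous group for $G/H$. If $\Gamma\backslash G/H$ is compact, then $\Gamma$ is not locally rigid.*

*Proof.* The group $L$ acts properly, hence freely. As $L$ and $G/H$ are contractible, $L\backslash G/H$ is a closed contractible manifold, that is, a point. So $\mathfrak l\oplus\mathfrak h=\mathfrak g$.

For $\varphi$ near the inclusion we still have $\varphi(\mathfrak l)\oplus\mathfrak h=\mathfrak g$, so $\varphi(L)$ acts simply transitively. Thus the inclusion is stable, a known fact (see [9, Section 1.2]). Now apply Proposition 3.1. ∎

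## 4. A Characteristically Nilpotent Lie Algebra

Let $\mathfrak s=\mathfrak{sl}_3(\mathbb R)$, with matrix units $E_{ij}$ and coordinate functions $x_{ij}$. Let $\mathfrak n$ be the algebra of strictly upper triangular matrices and $N=\exp\mathfrak n$. Set
$$J=\operatorname{span}\{E_{12}+E_{23},\,E_{13}\},\qquad R=\ker\big([\cdot,\cdot]:\Lambda^2\mathfrak s\to\mathfrak s\big).$$
The eigenvalues of $h_0=\operatorname{diag}(1,0,-1)$ on an $\mathfrak s$-module will be called *heights*. So $E_{ij}$ has height $j-i$ and $x_{ij}$ has height $i-j$. The subspace $J$ is stable under $h_0$ and $\mathfrak n$.

The linear forms $\lambda=x_{31}$ and $\lambda'=x_{21}-x_{32}$ satisfy
$$\lambda([a,x])=0,\qquad \lambda'([a,x])=\chi(a)\lambda(x)\qquad(a\in\mathfrak n),\tag{4.1}$$
where $\chi(a)=a_{12}+a_{23}$. The 2-forms $\beta_1=x_{31}\wedge x_{21}$ and $\beta_2=x_{31}\wedge x_{32}$ are $\mathfrak n$-invariant of height 3. They are highest weight vectors of the two irreducible summands of $R^*$, each of dimension 10.

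**Remark 4.1.** If $a\neq0$, then $\operatorname{ad}a$ has rank at least 4. A 2-form vanishing on $R$ has the form $\operatorname{tr}(a[x,y])$. So a non-zero decomposable 2-form does not vanish on $R$.

For $T\in\operatorname{End}(\mathfrak s)$ and $\mu\in\mathfrak s^*$, let $d(T,\mu)\in\operatorname{Hom}(R,\mathfrak s)$ be the restriction of
$$x\wedge y\mapsto[Tx,y]+[x,Ty]+\mu(x)y-\mu(y)x.$$
We write $dT=d(T,0)$. The largest height in $\operatorname{End}(\mathfrak s)$ is 4, and its eigenspace is spanned by $T_0(x)=x_{31}E_{13}$. Modulo $E_{13}$ one computes $dT_0\equiv\beta_2E_{12}-\beta_1E_{23}$. Hence
$$dT_0\equiv(\beta_1+\beta_2)E_{12}\not\equiv0\mod J.\tag{4.2}$$

The next lemma is proved in Appendix A.

**Lemma 4.2.** *If $d(T,\mu)$ takes values in $J$, then $\mu=0$ and $T=\operatorname{ad}a+c$ with $a\in\mathfrak s$, $c\in\mathbb R$.*

Now put $\omega=\omega_1+\omega_2$, where
$$\omega_1(x,y)=\lambda(x)y-\lambda(y)x,\qquad\omega_2(x,y)=\beta_1(x,y)E_{12}.$$
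These have heights 2 and 4. Both are $\mathfrak n$-equivariant as maps to $\mathfrak s/J$.

**Definition 4.3.** Let $\mathfrak l=\mathfrak st\oplus\mathfrak st^2\oplus(\mathfrak s/J)t^3$ with brackets
$$[xt,yt]=[x,y]t^2+\omega(x,y)t^3,\qquad[xt,yt^2]=[x,y]t^3,$$
all brackets of total degree at least 4 in $t$ being zero.

The Jacobi identity follows from that of $\mathfrak s$. The algebra $\mathfrak l$ is 3-step nilpotent of dimension 22 and has rational structure constants. We write
$$\mathfrak z=(\mathfrak s/J)t^3,\qquad \mathfrak k=\mathfrak st^2\oplus\mathfrak z,$$
so that $\mathfrak k=[\mathfrak l,\mathfrak l]$ and $\mathfrak z=[\mathfrak l,\mathfrak k]$. We identify $\mathfrak l/\mathfrak k$ with the vector space $\mathfrak s$. Note that
$$\sum[x_it,y_it]=\omega(r)t^3\qquad\text{for } r=\sum x_i\wedge y_i\in R.\tag{4.3}$$

The following are derivations of $\mathfrak l$:

- the elements of $\mathfrak n$, acting on the coefficients;
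- the map $\delta$ with $\delta(xt)=xt^2$, $\delta(xt^2)=2xt^3$ and $\delta(\mathfrak z)=0$;
- the elements of $\mathfrak c=\operatorname{Hom}(\mathfrak l/\mathfrak k,\mathfrak z)$.

The algebra $\mathfrak c$ is abelian and normalized by $\mathfrak n$, and $\delta$ commutes with both. Put
$$\mathfrak d=\mathfrak n\oplus\mathbb R\delta,\qquad\mathfrak p_1=\mathfrak l\rtimes\mathfrak c,\qquad\mathfrak p=\mathfrak p_1\rtimes\mathfrak d.$$
Then $\mathfrak p$ is nilpotent and $[\mathfrak p_1,\mathfrak p_1]=\mathfrak k$.

**Proposition 4.4.** *Every derivation of $\mathfrak l$ is induced by an element of $\mathfrak p$. In particular, $\mathfrak l$ is characteristically nilpotent.*

*Proof.* Let $D$ be a derivation, with $D(xt)\equiv(Tx)t+(T_1x)t^2$ modulo $\mathfrak z$. Applying $D$ to (4.3) gives $dT=0$. So $T=\operatorname{ad}a+c$ by Lemma 4.2. It follows that $D$ acts on $\mathfrak k/\mathfrak z$ by $\operatorname{ad}a+2c$, and that
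$$D(xt^3)=([a,x]+3cx)t^3\qquad\text{for all }x\in\mathfrak s.$$
In particular $[a,J]\subset J$.

The diagonal parts of $[a,E_{13}]$ and $[a,E_{12}+E_{23}]$ vanish, so $a$ is upper triangular. The superdiagonal of $[a,E_{12}+E_{23}]$ then shows $a\in\mathbb Rh_0+\mathfrak n$. Subtracting an element of $\mathfrak n$ from $D$, we may assume $a=c'h_0$.

Applying $D$ to (4.3) once more gives
$$(2c'+c)\,\omega_1+(4c'+c)\,\omega_2\equiv dT_1\mod J$$
on $R$. The part of height 2 and Lemma 4.2 give $2c'+c=0$. The part of height 4 and (4.2) give $4c'+c=0$, because $\beta_1,\beta_2$ are independent on $R$. So $T=0$ and $dT_1$ takes values in $J$.

Hence $T_1=\operatorname{ad}a_1+c_1$, and $D-\operatorname{ad}(a_1t)-c_1\delta$ lies in $\mathfrak c$. ∎

The relations (4.3) also obstruct deformations of homomorphisms.

**Lemma 4.5.** *Let $U$ be a finite-dimensional module for a Lie algebra $\mathfrak e$, and let $f_0:\mathfrak s=\mathfrak l/\mathfrak k\to U$ be linear. Assume that for every non-zero linear map $\nu:\mathfrak s\to\mathfrak e$, the map*
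$$x\wedge y\mapsto\nu(x)f_0(y)-\nu(y)f_0(x)\tag{4.4}$$
*is non-zero on $R$. Then every homomorphism $(f,\nu):\mathfrak l\to U\rtimes\mathfrak e$ close enough to $(f_0,0)$ has $\nu=0$.*

*Proof.* Fix norms and let $\rho$ be the distance to $(f_0,0)$. We have
$$\nu([Y,Y'])=[\nu(Y),\nu(Y')],\qquad f([Y,Y'])=\nu(Y)f(Y')-\nu(Y')f(Y).$$
Hence $\nu|_{\mathfrak k}=O(|\nu|^2)$ and $f|_{\mathfrak k}=O(|\nu|)$, and therefore $f|_{\mathfrak z}=O(|\nu|^2)$. In particular, $|\nu|$ is comparable to the norm of $\nu|_{\mathfrak st}$.

By (4.3), the map (4.4) formed with $\nu|_{\mathfrak st}$ has norm $O(\rho|\nu|)$ on $R$. By assumption this norm is at least a fixed positive multiple of $|\nu|$. For small $\rho$ this forces $\nu=0$. ∎

**Proposition 4.6.** *Every homomorphism $\varphi:\mathfrak l\to\mathfrak p$ close enough to the inclusion has its image in $\mathfrak p_1$.*

*Proof.* The quotient of $\mathfrak p$ by $\mathfrak k+\mathfrak c+\mathbb R\delta$ is $U\rtimes\mathfrak n$, where $U$ is the module $\mathfrak s$. We apply Lemma 4.5 with $f_0=\mathrm{id}$.

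If (4.4) vanishes on $R$, then $\nu=\operatorname{ad}a+c$ by Lemma 4.2. As $\nu$ maps into $\mathfrak n$, its kernel has dimension at least 5. The spectrum of $\operatorname{ad}a$ is symmetric about 0, so $c=0$. Then $a=0$ by Remark 4.1. Thus the lemma applies, and the $\mathfrak n$-component of $\varphi$ vanishes.

Now write $\varphi(xt)\equiv(Ax)t+\mu(x)\delta$ modulo $\mathfrak k+\mathfrak c$. The quotient of $\mathfrak p_1+\mathbb R\delta$ by $\mathfrak z+\mathfrak c$ is 2-step nilpotent. So for commuting $x,y\in\mathfrak s$,
$$[Ax,Ay]+\mu(x)Ay-\mu(y)Ax=0.$$
Fix finitely many split Cartan subalgebras spanning $\mathfrak s$. If $\mu\ne0$, one of them contains elements $x$ and $y\neq0$ with $\mu(x)=1$ and $\mu(y)=0$. Then $[Ax,Ay]=-Ay$, which implies $\operatorname{tr}((Ay)^2)=0$. This is impossible for $A$ near the identity, since the trace form is positive definite on these subalgebras. ∎

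Finally, we single out the regular nilpotent element
$$X=E_{21}+E_{32}+E_{31},\qquad\lambda(X)=1,\quad\lambda'(X)=0.$$
The trace form pairs its centralizer $\operatorname{span}\{X,E_{31}\}$ non-degenerately with $J$. Hence
$$[\mathfrak s,X]+J=\mathfrak s.\tag{4.5}$$
The following is also proved in Appendix A.

**Lemma 4.7.** *The orbit $\mathcal O=\operatorname{Ad}(N)X$ spans $\mathfrak s$. If $\xi$ is a function on $\mathcal O$ such that both $\xi$ and $\lambda'\xi$ extend to linear forms on $\mathfrak s$, then $\xi$ is constant.*

## 5. A Polynomial Map without Zeros

Define a quadratic map $F:\mathbb C^4\to\mathbb C^3$ by
$$F(u)=\begin{pmatrix}1&u_1&0\\u_2&1&u_1\\0&-u_2&1\end{pmatrix}\begin{pmatrix}1\\u_3\\u_4\end{pmatrix}.$$
The matrix comes from the classical plane of nilpotent matrices which cannot be triangularized, see [11].

**Lemma 5.1.** *The image of $F$ is $\mathbb C^3\setminus\{0\}$.*

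*Proof.* The matrix has determinant 1, and the first row of its inverse is $(1+u_1u_2,\,-u_1,\,u_1^2)$. So $c$ is a value of $F$ if and only if
$$(1+u_1u_2)c_1-u_1c_2+u_1^2c_3=1$$
has a solution. The left side is a non-constant polynomial for $c\neq0$, and it vanishes for $c=0$. ∎

Let $B$ be the complex vector space with coordinates
$$u\in\mathbb C^4,\quad\varepsilon\in\mathbb C,\quad z\in\mathbb C^3,\quad s\in\mathbb C,\quad\eta\in\mathfrak c_{\mathbb C},\quad\zeta\in\mathfrak c_{\mathbb C}^*.$$
We let $\mathfrak n$ act naturally on $\eta,\zeta$ and trivially on the other coordinates. Define
$$q=s+\sum u_i^2+\varepsilon^2+\sum z_i^2+\zeta(\eta),\qquad\Phi=\big(F(u)+\varepsilon z,\ \varepsilon^2,\ q\big):B\to\mathbb C^5.$$
Both are constant on the $N$-orbits in $B$.

Let $\mathcal P$ be the space of complex polynomial maps $B\to\mathbb C^5$ of degree at most 2. By a *zero* of $f\in\mathcal P$ we mean a common zero of its *first four* components. By Lemma 5.1, $\Phi$ has no zero.

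Let $\mathcal A$ be the space of complex affine functions on $B$ which do not depend on $s$. Write $\partial_v$ for the derivative in direction $v\in B$. Then $v\mapsto\partial_vq$ is an isomorphism $B\to\mathcal A$. With the standard basis $e_1,\ldots,e_5$ of $\mathbb C^5$, put
$$W=\{\partial_v\Phi+\ell e_4+c\mid v\in B,\ \ell\in\mathcal A,\ c\in\mathbb C^3\}\subset\mathcal P.$$
This space consists of affine maps. It contains all constant maps, because $\partial\Phi/\partial s=e_5$.

**Proposition 5.2.** *Let $f=\Phi+\zeta(D)e_1+w$ with $D\in\mathfrak c$ and $w\in W$. If $f$ has no zero, then $D=0$ and $f=\Phi(\,\cdot+v)$ for some $v\in B$.*

*Proof.* Translation by $v$ changes $f$ by $\partial_v\Phi$ plus a constant. Translation in the coordinate $s$ only adds a multiple of $e_5$. So after translating we may assume $w=\ell e_4+c$ with $\ell\in\mathcal A$ and $c\in\mathbb C^3$. We must show that $\ell$, $c$ and $D$ vanish.

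Write $F'=F(u)+c+\zeta(D)e_1$. The zeros of $f$ are the solutions of
$$F'+\varepsilon z=0,\qquad\varepsilon^2+\ell=0.$$

Suppose $\ell\neq0$. Write $\ell=\ell_0(u,\eta,\zeta)+\ell_1\varepsilon+\ell_2(z)$ with $\ell_0$ affine and $\ell_2$ linear. For $\varepsilon\neq0$ the first equation gives $z=-F'/\varepsilon$, and the second becomes
$$\varepsilon^3+\ell_1\varepsilon^2+\ell_0\varepsilon-\ell_2(F')=0.$$
As $F'$ has dense image, we can choose $(u,\eta,\zeta)$ so that one of the three lower coefficients is non-zero. Then there is a root $\varepsilon\neq0$, and $f$ has a zero. So $\ell=0$.

If $(c,D)\neq0$, choose $\zeta$ with $c+\zeta(D)e_1\neq0$. By Lemma 5.1, $f$ has a zero with $\varepsilon=0$. So $c=0$ and $D=0$. ∎

## 6. The Homogeneous Space

From now on $B$, $W$ and $\mathcal P$ are regarded as real abelian Lie algebras. Let $\mathfrak q=B\rtimes\mathfrak d$, where $\delta$ acts trivially on $B$. This algebra acts on $\mathcal P$ by the nilpotent operators
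$$v\cdot f=\partial_vf,\qquad(a\cdot f)(b)=\chi(a)f_5(b)\,e_4-(\partial_{ab}f)(b),\qquad\delta\cdot f=0,$$
where $v,b\in B$ and $a\in\mathfrak n$. So $\exp(v)$ acts by $f\mapsto f(\,\cdot+v)$.

Define a linear map $\iota:\mathfrak p_1/\mathfrak k=\mathfrak s\oplus\mathfrak c\to\mathcal P$ by
$$\iota(x)=\lambda(x)\Phi+\lambda'(x)\,q\,e_4,\qquad\iota(D)=\zeta(D)e_1.$$
By (4.1) it is $\mathfrak d$-equivariant. So it induces a homomorphism from $\mathfrak p$ to the nilpotent Lie algebra $\mathcal P\rtimes\mathfrak q$.

The space $W$ is $\mathfrak q$-stable and contains all first derivatives of elements in the image of $\iota$. Hence the image of $\mathfrak p$ normalizes the subalgebra $\mathfrak r=W\rtimes B$. We define the nilpotent Lie algebra
$$\mathfrak g=\mathfrak r\rtimes\mathfrak p.$$
Let $G$ be its simply connected group. Let $L,K,Q\subset G$ be the connected subgroups with Lie algebras $\mathfrak l,\mathfrak k,\mathfrak q$.

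We can also write $\mathfrak g=\mathfrak m\rtimes\mathfrak q$, where $\mathfrak m=\mathfrak p_1\oplus W$ is a direct sum of Lie algebras. Then $\mathfrak k=[\mathfrak m,\mathfrak m]$ is an ideal in $\mathfrak g$, and $Q$ acts linearly on
$$V=\mathfrak m/\mathfrak k=\mathfrak s\oplus\mathfrak c\oplus W.$$
Here $\delta$ acts trivially, $N$ preserves the three summands, and $B$ changes only the $W$-component. The map
$$\kappa:V\to\mathcal P,\qquad\kappa(x,D,w)=\iota(x)+\iota(D)+w$$
is $Q$-equivariant.

By (4.5) there is a linear map $\sigma:\mathfrak c\to\mathfrak st^2$ with $[\sigma(D),Xt]=-D(Xt)$. Since $\mathfrak c+\mathfrak k$ is abelian,
$$\mathfrak b=\mathbb R\,Xt\oplus\{D+\sigma(D)\mid D\in\mathfrak c\}\oplus W$$
is an abelian subalgebra of $\mathfrak m$. It projects isomorphically onto $\mathbb RX\oplus\mathfrak c\oplus W\subset V$. Put
$$V_0=\{Y\in\mathbb RX\oplus\mathfrak c\oplus W\mid 0\in B\text{ is a zero of }\kappa(Y)\}.$$
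Let $\mathfrak h\subset\mathfrak b$ be the preimage of the subspace $V_0$, and let $H=\exp\mathfrak h$. Then $H$ is abelian and $\mathfrak h\cap\mathfrak k=0$.

Since $K$ is normal, the space of $K$-orbits in $G/H$ is the homogeneous space $G/KH$. It is a trivial vector bundle $Q\times V/V_0$, on which $Y\in V$ acts by
$$(g,y)\mapsto(g,\;y+g^{-1}Y).\tag{6.1}$$
So the orbits of a subspace of $V$ are affine subspaces of the fibers, as in [6, Proposition 4.1].

**Proposition 6.1.** *Let $\mathfrak k\subset\mathfrak l'\subset\mathfrak m$ and $\Sigma=\mathfrak l'/\mathfrak k$. Then $L'=\exp\mathfrak l'$ acts properly on $G/H$ if and only if the following holds:*

$(*)$ *For every $n\in N$ and every non-zero $Y\in n^{-1}\Sigma$ whose $\mathfrak s$-component lies in $\mathbb RX$, the map $\kappa(Y)$ has no zero.*

*Proof.* As $\exp B$ acts on $\mathcal P$ by translations, $(*)$ says that $g^{-1}\Sigma\cap V_0=0$ for all $g\in Q$.

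If this fails, then $\mathfrak l'\cap\operatorname{Ad}(g)\mathfrak h\neq0$ for some $g$, because $\mathfrak l'$ contains the ideal $\mathfrak k$. So a one-parameter subgroup of $L'$ has a fixed point, and the action is not proper.

Assume $(*)$. The linear maps $\Sigma\to V/V_0$ in (6.1) are injective and depend continuously on $g$. So $L'/K$ acts properly on $G/KH$. Moreover, $K$ acts properly on $G/H$, because $K$ is normal and $K\times H\to G$ is a closed embedding.

Now let $p_i$ and $l_ip_i$ be bounded sequences in $G/H$, with $l_i\in L'$. By properness of $L'/K$ we can write $l_i=l_i'k_i$ with $l_i'$ bounded and $k_i\in K$. By properness of $K$ the $k_i$ are bounded. So the $l_i$ are bounded. ∎

**Corollary 6.2.** *$L$ acts properly on $G/H$.*

*Proof.* Here $\Sigma=\mathfrak s$ is $N$-stable, and $\kappa(X,0,0)=\Phi$ has no zero. ∎

## 7. A Locally Rigid Group

We keep the groups $G$, $H$ and $L$ of Section 6. By Section 2.1, $L$ contains lattices. They are 3-step nilpotent of rank 22.

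**Theorem 7.1.** *Every lattice $\Gamma$ in $L$ is a locally rigid discontinuous group for $G/H$. In particular, Baklouti's conjecture is false.*

*Proof.* By Lemma 2.1 and Corollary 6.2, $\Gamma$ is a discontinuous group. Let $\varphi\in\mathcal R(\Gamma,G,H)$ be close to the inclusion. We show that it is conjugate to the inclusion.

By Proposition 7.2 below, $\varphi(\mathfrak l)\subset\mathfrak m$. Then $\varphi(\mathfrak k)\subset[\mathfrak m,\mathfrak m]=\mathfrak k$, with equality because $\varphi$ is injective.

The subspace $\Sigma=\varphi(\mathfrak l)/\mathfrak k$ of $V$ is close to $\mathfrak s$, so it is the graph of a linear map $\mathfrak s\to\mathfrak c\oplus W$. It satisfies $(*)$ by Lemma 2.1 and Proposition 6.1. By Proposition 7.3 below,
$$\varphi(\mathfrak l)=\operatorname{Ad}(\exp v)\,\mathfrak l\qquad\text{for some }v\in B.$$

So $\theta=\operatorname{Ad}(\exp(-v))\circ\varphi$ is an automorphism of $\mathfrak l$. Since $v$ lies in the ideal $\mathfrak r$, the map $\theta$ is the composition of $\varphi$ with the projection $\mathfrak g\to\mathfrak p$. Hence $\theta$ is close to the identity, and it is the exponential of a derivation. By Proposition 4.4, $\theta=\operatorname{Ad}(\exp Z)|_{\mathfrak l}$ for some $Z\in\mathfrak p$. Therefore $\varphi$ is conjugation by $\exp(v)\exp(Z)$. ∎

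It remains to prove the two propositions. The first does not involve properness.

**Proposition 7.2.** *Every homomorphism $\varphi:\mathfrak l\to\mathfrak g$ close enough to the inclusion has its image in $\mathfrak m$.*

*Proof.* By Proposition 4.6, the image lies in $\mathfrak m\rtimes B$. Compose $\varphi$ with the homomorphism $\mathfrak m\rtimes B\to\mathcal P\rtimes B$ induced by $\kappa$. It suffices to check the hypothesis of Lemma 4.5 for $U=\mathcal P$, $\mathfrak e=B$ and $f_0=\iota|_{\mathfrak s}$.

Let $\nu:\mathfrak s\to B$ be linear, and assume that $\partial_{\nu(x)}\iota(y)-\partial_{\nu(y)}\iota(x)$ vanishes on $R$. Its fifth component is
$$\lambda(y)\,\partial_{\nu(x)}q-\lambda(x)\,\partial_{\nu(y)}q.$$
As $v\mapsto\partial_vq$ is injective, $\mu\wedge\lambda$ vanishes on $R$ for every real coordinate $\mu$ of $\nu$. By Remark 4.1, $\nu(x)=\lambda(x)v$ for some $v\in B$.

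The fourth component is now $(\lambda\wedge\lambda')\,\partial_vq$. Using Remark 4.1 again, we get $v=0$. ∎

**Proposition 7.3.** *Let $\Sigma\subset V$ be the graph of a linear map $\tau:\mathfrak s\to\mathfrak c\oplus W$. If $\Sigma$ satisfies $(*)$, then $\Sigma=\exp(v)\,\mathfrak s$ for some $v\in B$.*

*Proof.* Let $x=\operatorname{Ad}(n)X\in\mathcal O$. By $(*)$, Proposition 5.2 applies to $\kappa(n^{-1}(x,\tau(x)))$. So $n^{-1}(x,\tau(x))$ lies in the $\exp B$-orbit of $(X,0,0)$. As $N$ normalizes $B$, we get
$$(x,\tau(x))=\exp(v(x))\,(x,0,0)\qquad\text{with }v(x)\in B.$$
Replacing $\Sigma$ by $\exp(-v(X))\Sigma$, we may assume $v(X)=0$. Since $\mathcal O$ spans $\mathfrak s$, it is enough to show that $v$ vanishes on $\mathcal O$.

The polynomial map $f(x)=\kappa(x,\tau(x))$ depends linearly on $x\in\mathfrak s$. For $x\in\mathcal O$ we have $\lambda(x)=1$, and thus
$$f_5(x)=q(\,\cdot+v(x)),\qquad f_4(x)=(\varepsilon+v_\varepsilon(x))^2+\lambda'(x)f_5(x).\tag{7.1}$$
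Write $v=(v',v_s)$, where $v_s$ is the $s$-coordinate and $v'$ collects the others.

The quadratic part of $q$ is non-degenerate in the coordinates other than $s$. So the terms of degree 1 in $f_5(x)$ show that $v'$ extends to a real linear map on $\mathfrak s$. The terms of degree 1 in $f_4(x)$ then show the same for $\lambda'v'$. By Lemma 4.7, applied to each real coordinate, $v'$ is constant. Hence $v'=0$.

The constant terms in (7.1) are now $v_s$ and $\lambda'v_s$. Lemma 4.7 gives $v_s=0$. ∎

**Remark 7.4.** By Proposition 3.1, the group in Theorem 7.1 is not stable. Its rigidity is due to the properness requirement. Our group $G$ has dimension 710, and we have not tried to minimize this.

## Appendix A. Two Lemmas on $\mathfrak{sl}_3$

Let $\mathfrak a\subset\mathfrak s$ be the diagonal subalgebra and $\alpha_{ij}$ the root of $E_{ij}$. The case $dT=0$ of Lemma 4.2 describes the quasiderivations of $\mathfrak s$, which are known from Leger and Luks [10]. We include a direct proof.

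*Proof of Lemma 4.2.* We first show that $d(T,\mu)=0$. The elements in the image of $d$ which take values in $J$ form a subspace stable under $h_0$ and $\mathfrak n$. If it is non-zero, it contains a non-zero $\mathfrak n$-invariant element of pure height,
$$\Xi=\xi_1\otimes(E_{12}+E_{23})+\xi_2\otimes E_{13},\qquad\xi_1,\xi_2\in R^*.$$
Here $\xi_1$ is invariant, and if $\xi_1=0$ then $\xi_2$ is invariant. The invariants of $R^*$ have height 3, so $\Xi$ has height 4 or 5. As $d$ is equivariant, $\Xi$ is a multiple of $dT_0$. This contradicts (4.2).

So $d(T,\mu)=0$. Evaluate this on $x\wedge y$ with $x,y\in\mathfrak a$ and take diagonal parts. We get $\mu(x)y=\mu(y)x$, so $\mu|_{\mathfrak a}=0$. The same holds for all conjugates of $\mathfrak a$, hence $\mu=0$. Thus there is a linear map $T'$ with
$$[Tx,y]+[x,Ty]=T'[x,y].\tag{A.1}$$

Fix a regular element $h\in\mathfrak a$. Subtracting an inner derivation from $T$, we may assume $Th\in\mathfrak a$. Then (A.1) gives $T\mathfrak a\subset\mathfrak a$. For non-zero $h'\in\ker\alpha_{ij}$ it gives
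$$\alpha_{ij}(Th')E_{ij}+[h',TE_{ij}]=0.$$
The second term has no $E_{ij}$-component, so both terms vanish.

Hence $T$ preserves the three lines $\ker\alpha_{ij}$ in the plane $\mathfrak a$ and is a scalar there. Subtracting this scalar, we may assume $T\mathfrak a=0$. Moreover, $TE_{ij}$ commutes with $h'$, so
$$TE_{ij}=c_{ij}E_{ij}+d_{ij}E_{ji}+h_{ij},\qquad h_{ij}\in\mathfrak a.$$

Let $\{i,j,k\}=\{1,2,3\}$. Applied to the commuting pairs $(E_{ij},E_{ik})$ and $(E_{ij},E_{kj})$, equation (A.1) gives $d_{ij}=0$ and $\alpha_{ik}(h_{ij})=\alpha_{kj}(h_{ij})=0$. So $TE_{ij}=c_{ij}E_{ij}$.

The pair $(h,E_{ij})$ gives $T'E_{ij}=c_{ij}E_{ij}$, and the pair $(E_{ij},E_{jk})$ then gives $c_{ij}+c_{jk}=c_{ik}$. Thus $T=\operatorname{ad}a$ for some $a\in\mathfrak a$. ∎

*Proof of Lemma 4.7.* The ideal $\mathfrak n_0=\ker\chi$ of $\mathfrak n$ is spanned by $e'=E_{12}-E_{23}$ and $E_{13}$. By (4.1) it preserves
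$$\ker\lambda'=\mathbb RE_{31}\oplus I,\qquad\text{where } I=\mathbb R(E_{21}+E_{32})\oplus\mathfrak a\oplus\mathfrak n.$$
We have $[\mathfrak n_0,\mathfrak a]=\mathfrak n$ and
$$[e',E_{31}]=-(E_{21}+E_{32}),\quad[e',E_{21}+E_{32}]=\operatorname{diag}(1,-2,1),\quad[E_{13},E_{31}]=h_0.$$
So $[\mathfrak n_0,\ker\lambda']=I$. Since $\mathfrak n_0$ acts nilpotently and $X\notin I$, the element $X$ generates $\ker\lambda'$ as an $\mathfrak n_0$-module. In other words, its orbit under $\exp\mathfrak n_0$ spans $\ker\lambda'$.

Applying $N$ and using (4.1), we see that for every $r\in\mathbb R$ the set $\mathcal O\cap\{\lambda'=r\}$ spans the hyperplane $\ker(\lambda'-r\lambda)$. In particular $\mathcal O$ spans $\mathfrak s$.

Now let $\xi,\xi'$ be linear forms with $\xi'=\lambda'\xi$ on $\mathcal O$. Then for every $r$ there is a scalar $c_r$ with
$$\xi'-r\xi=c_r(\lambda'-r\lambda).$$
The values $r=0,1,-1$ give
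$$\xi=(c_0-c_1)\lambda'+c_1\lambda=(c_{-1}-c_0)\lambda'+c_{-1}\lambda.$$
Hence $c_{-1}=c_1=c_0$ and $\xi=c_0\lambda$, which is constant on $\mathcal O$. ∎
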